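\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title{Ratios of periods for functorial transfers of motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 14C15, 20G05}

\begin{abstract}
We determine the ratio $c^+/c^-$ of Deligne's periods for all critical transfers of a motive with a reductive structure group, connected or not. If there is no middle Hodge type, the ratio is an explicit sign times an explicit monomial, with one variable for each simple factor on which complex conjugation defines a Hermitian pair of tube type. For regular motives with connected group the exponents are given by a product formula. For connected groups with connected centre we prove that there are no further universal monomial relations among these ratios. We also show that the relation of Bhagwat and Raghuram for a tensor product holds up to units at every prime, for pure or mixed motives, as soon as the product is critical.
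\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{A classical example}

Let $M$ be a critical motive over $\Q$ with coefficients in a number field $E$, and let $c^\pm(M)\in(E\otimes\C)^\times/E^\times$ be its periods. Put
\[
r(M)=c^+(M)/c^-(M).
\]
By Deligne's conjecture \cite{De}, a quotient of two successive nonzero critical values of $L(s,M)$ should be $r(M)^{\pm1}$ times a power of $2\pi\sqrt{-1}$. If $M$ is the motive of a newform of weight at least two, then \cite[Proposition 7.7]{De} gives
\begin{equation}\label{eq:sym}
r(\Sym^{2k+1}M)=r(M)^{k+1}.
\end{equation}
The periods of the symmetric powers involve three invariants of $M$, but only one quantity survives in the ratio. This article explains such cancellation for an arbitrary tensor construction, and computes what survives.

\subsection{Earlier work}

Motivated by results of Harder and Raghuram on Rankin--Selberg $L$-functions (see \cite{HR}), Bhagwat and Raghuram \cite[Theorem 3.1.1]{BR} proved
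\begin{equation}\label{eq:BR}
r(M\otimes M')=r(M)^{\epsilon(M')}.
\end{equation}
Here $M$ and $M'$ are pure, of even and odd rank, with Hodge numbers at most one, $M\otimes M'$ is critical, and $\epsilon(M')$ is the sign of complex conjugation on the middle Hodge type of $M'$. They also give variants for other parities and Hodge numbers. Their tool is Yoshida's theory of period invariants \cite{Yo}. Formulas for the individual periods of tensor products were then obtained by Bhagwat \cite{Bh}, Harris and Lin \cite{HL}, and Hara and Namikawa \cite{HN}.

The most general results known to us are those of Deligne and Raghuram \cite{DR}. A pure motive $M$ with structure group $G$ has a transfer $M^V$ for each representation $V$ of $G$. Complex conjugation is an element $\rho\in G$, and its centralizer acts on the eigenspaces $V^\pm$. Suppose that $M^V$ has no middle Hodge type. The main theorem of \cite{DR} says that $r(M^V)$ is algebraic if $\det V^+=\det V^-$ on the identity component of the centralizer. It lies in $E^\times$ if $G$ is connected and the two characters agree on the whole centralizer. That paper also treats multiplicative relations between periods, and works out tensor products over number fields, Asai motives and orthogonal motives.

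\subsection{The results}

We begin with tensor products. Let $t(M)$ be the trace of complex conjugation on the Betti realization. Theorem~\ref{thm:tensor} states that
\begin{equation}\label{eq:intro-tensor}
r(M\otimes M')=r(M)^{t(M')}\,r(M')^{t(M)}
\end{equation}
whenever $M\otimes M'$ is critical. For pure motives and modulo $E^\times$ this is essentially contained in the works above. The new points are that the motives may be mixed, and that the relation holds \emph{up to units at every prime}, including those above $2$, for arbitrary lattices in $M$ and $M'$.

Our main result, Theorem~\ref{thm:main}, replaces the criterion of \cite{DR} by a formula, valid for every reductive $G$. After a finite extension of $E$, it expresses both periods of every critical $M^V$, up to roots of unity, as values of characters at a single point. For $M^V$ without middle Hodge type it gives
\begin{equation}\label{eq:intro-main}
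r(M^V)=s_V\prod_i\tau_i^{\,\Tr(H_i\mid V^+)}.
\end{equation}
The product is over the simple factors of $G^\circ$ on which $\rho$ defines a Hermitian symmetric pair of tube type. The element $H_i$ spans the centre of the fixed Lie algebra in that factor, the periods $\tau_i$ do not depend on $V$, and $s_V\in E\otimes\C$ is a vector of signs read off from the Hodge types. In particular, for reductive $G$ the algebraic ratio in the theorem of \cite{DR} always has its square in $E^\times$.

If $G$ is connected and $M$ is regular, only factors of type $A_{2n-1}$ and $C_n$ contribute, and the exponent is a product over roots (Theorem~\ref{thm:regular}). This extends (\ref{eq:sym}) to all Schur functors without middle Hodge type, again up to units (Corollary~\ref{cor:schur}). Finally, Theorem~\ref{thm:converse} is an unconditional converse for connected groups with connected centre. A monomial in the ratios of irreducible transfers which is not made trivial by (\ref{eq:intro-main}) is transcendental for a suitable motive built from two elliptic curves. We prove nothing about $L$-values themselves.

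The idea of regarding periods as semi-invariant functions on a space with an open orbit is due to Yoshida, and for general groups to Deligne and Raghuram. We add an evaluation of these functions on each component of $G$ by means of the Iwasawa decomposition (\S\ref{sec:functions}), and a determination of the characters that can occur (\S\ref{sec:tube}). The product formula uses restriction to the principal $\SL_2$, as does the computation of character values at torsion elements by Nadimpalli, Pattanayak and Prasad \cite{NPP}; see also Karmakar \cite{Ka}. In our case the character value is zero and we need its derivative.

\section{Critical motives, symmetric pairs, and period functions}

\subsection{Critical motives}

Put $R=E\otimes_\Q\C=\prod_\iota\C$, where $\iota$ runs over the embeddings of $E$ in $\C$. Only two realizations enter the definition of the periods. So by a \emph{motive} $M$ we mean a finite-dimensional $E$-vector space $H_B$ with an involution $\rho$, an $E$-vector space $H_{dR}$ with a finite decreasing filtration $F^\bullet$, and an $R$-linear isomorphism $I:H_B\otimes_\Q\C\to H_{dR}\otimes_\Q\C$. This includes the realizations of mixed motives over $\Q$. We call $M$ \emph{pure} of weight $w$ if $H_B\otimes\C=\bigoplus_{p+q=w}H^{p,q}$, with $\rho H^{p,q}=H^{q,p}$ and $I^{-1}(F^a\otimes\C)=\bigoplus_{p\ge a}H^{p,q}$.

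Let $H_B^\pm$ be the eigenspaces of $\rho$, let $d^\pm$ be their dimensions, and put $t(M)=d^+-d^-$. We call $M$ \emph{critical} if there are steps $F^\pm$ of the filtration, possibly $0$ or $H_{dR}$, such that $I$ induces isomorphisms
\[
H_B^\pm\otimes\C\longrightarrow (H_{dR}/F^\pm)\otimes\C .
\]
Their determinants in $E$-bases are the periods $c^\pm(M)\in R^\times/E^\times$. We call $M$ \emph{balanced} if it is critical and $t(M)=0$, so that $F^+=F^-$. A pure motive is critical exactly when $\rho$ is a scalar on $H^{w/2,w/2}$, which is the convention of \cite{BR}. It is balanced exactly when it has no middle Hodge type.

Let $\cO$ be the localization of the ring of integers of $E$ at a nonzero prime ideal. An \emph{integral structure} on $M$ is a $\rho$-stable $\cO$-lattice $L\subset H_B$ together with an $\cO$-lattice $L_{dR}\subset H_{dR}$. Bases of $L^\pm=L\cap H_B^\pm$ and of the image of $L_{dR}$ in $H_{dR}/F^\pm$ then define $c^\pm(M)$ in $R^\times/\cO^\times$.

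For a finite extension $E'/E$, the map $R^\times/E^\times\to(E'\otimes\C)^\times/E'^\times$ is injective. Hence nothing is lost by enlarging $E$.

\subsection{Symmetric pairs}\label{sec:pairs}

Let $G$ be a reductive group over $E$, not necessarily connected, and let $\rho\in G(E)$ satisfy $\rho^2=1$. Write $\theta$ for conjugation by $\rho$, and $K$ for the \emph{identity component} of the centralizer of $\rho$. It is reductive. Gothic letters denote Lie algebras.

We recall the algebraic form of the Iwasawa decomposition \cite{Vu}, working over $\overline E$. A torus is \emph{$\theta$-split} if $\theta$ acts on it by inversion. The maximal $\theta$-split tori are conjugate under $K$. Fix one of them, $A$. There are a $\theta$-stable maximal torus $T\supset A$ and a Borel subgroup $B=TU$ of $G^\circ$, with unipotent radical $U$, such that $\fg=\mathfrak b+\fk$. For any such choice $T=A(T\cap K)$, and $UAK=BK$ is open and dense in $G^\circ$. A character of $T$ is fixed by $\theta$ if and only if it is trivial on $A$.

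\begin{lemma}
The normalizer $N$ of $T$ in $G$ has a finite subgroup $\Gamma$ such that $\rho\in\Gamma$ and $N=T\Gamma$.
\end{lemma}

\begin{proof}
The group $T/T_{\rm tors}$ is a $\Q$-vector space, so $H^1$ and $H^2$ of a finite group with values in it vanish. Hence $N/T_{\rm tors}\to N/T$ has a splitting, and we may conjugate it so that its image contains the class of $\rho$. The preimage of this image in $N$ is an extension of a finite group by $T_{\rm tors}$, so it is locally finite. Let $\Gamma$ be generated by $\rho$ and by representatives of $N/T$ in this preimage.
\end{proof}

Each component of $G$ contains an element normalizing both $B$ and $T$, and hence such an element of $\Gamma$. Choose one in each component, taking $1$ in $G^\circ$, and call the resulting set $\cN$. We say that $E$ is \emph{large} if $A,T,B$ are defined over $E$, the torus $T$ is split, and $\Gamma\subset G(E)$. We also require that the elements $H_i$ of \S\ref{sec:tube} be defined over $E$. In the rest of this section $E$ is large.

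\subsection{Period functions}\label{sec:functions}

Let $V$ be a representation of $G$, with $\rho$-eigenspaces $V^\pm$ and $T$-weight spaces $V_\chi$. Define a character of $K$ by
\[
\beta_V(k)=\det(k\mid V^+)/\det(k\mid V^-).
\]
A dominant cocharacter $\mu$ of $T$ defines a $B$-stable filtration $F^p=\bigoplus_{\langle\chi,\mu\rangle\ge p}V_\chi$. Suppose that it has steps $F^\pm$ of codimension $\dim V^\pm$. After choosing $E$-bases we get regular functions
\[
f^\pm(g)=f_V^\pm(g)=\det\bigl(V^\pm\xrightarrow{\ g\ }V/F^\pm\bigr),\qquad g\in G .
\]
Call $n\in\cN$ \emph{admissible} if neither $f^+$ nor $f^-$ vanishes identically on $nG^\circ$. Note that $UnAK=nUAK$ is dense in $nG^\circ$.

\begin{proposition}\label{prop:key}
Let $n$ be admissible and put $W^\pm=n^{-1}F^\pm$.
\begin{enumerate}
\item[(i)] We have $f^\pm(n)\neq0$. For $u\in U$, $a\in A$ and $k\in K$,
\[
f^\pm(unak)=f^\pm(n)\,\det(a\mid V/W^\pm)\,\det(k\mid V^\pm).
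\]
The middle factor is the same for both signs, so that
\[
(f^+/f^-)(unak)=(f^+/f^-)(n)\,\beta_V(k).
\]
\item[(ii)] The bases can be chosen, independently of $n$, so that $f^\pm(n)$ are roots of unity.
\item[(iii)] Suppose $F^+=F^-=F$. Then $V^A=0$. If $n'$ is also admissible, and $W=n^{-1}F$, $W'=n'^{-1}F$, then
\[
(f^+/f^-)(n)=(-1)^{\dim W/(W\cap W')}\,(f^+/f^-)(n').
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The group $U$ acts unipotently on $V/F^\pm$. Since $n$ normalizes $T$, each of $W^\pm$ is a sum of full weight spaces. This gives the first formula. By density $f^\pm(n)\ne0$, that is, $V=V^\pm\oplus W^\pm$.

Both decompositions are compatible with the decomposition of $V$ into the $\rho$-stable pieces $V_\chi+V_{\theta\chi}$. Also, one of $W^+,W^-$ contains the other. If $\chi\ne\theta\chi$, a dimension count shows that each of $W^\pm$ contains exactly one of $V_\chi,V_{\theta\chi}$, and so they contain the same one. If $\chi=\theta\chi$, then $W^\pm\cap V_\chi$ is $0$ or $V_\chi$. So $\rho$ acts on $V_\chi$ by a sign $\epsilon$, with $V_\chi\subset W^{-\epsilon}$ and $V_\chi\cap W^\epsilon=0$. As $W^\pm$ are nested, $\epsilon$ is the same for all such weights of $V$. Therefore
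\[
W^{-\epsilon}=W^\epsilon\oplus V^A .
\]
This proves (i) and the first assertion of (iii).

Since $\Gamma$ is finite, we can choose generators $\omega_\chi$ of $\det V_\chi$ which $\Gamma$ permutes up to roots of unity: choose one in each orbit of weights and transport it. Let $S$ contain one weight from each pair $\chi\neq\theta\chi$. Trivialize $\det(V/F^\pm)$ by the product of the appropriate $\omega_\chi$. Trivialize $\det V^\pm$ by the product of the images of $\omega_\chi$ under $1\pm\rho$, for $\chi\in S$, and of the $\omega_\chi$ with $V_\chi\subset V^\pm$. All products are taken in a fixed order.

For $\chi\in S$, the map $1\pm\rho:V_\chi\to V/W^\pm$ is induced by $\pm\rho$ if $V_\chi\subset W^\pm$, and by the identity otherwise. Since $n,\rho\in\Gamma$, this proves (ii). If $F^+=F^-$, it also shows that
\[
(f^+/f^-)(n)=\prod_{\chi\in S,\ V_\chi\subset W}(-1)^{\dim V_\chi}.
\]
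The products for $W$ and $W'$ differ by the contribution of the pairs on which $W$ and $W'$ differ. This gives (iii).
\end{proof}

\subsection{Factors of tube type}\label{sec:tube}

The differential of $\beta_V$ is the linear form $b_V(X)=\Tr(\rho X\mid V)$ on $\fk$. It vanishes on $[\fk,\fk]$. To describe it we use the following facts on symmetric pairs over $\C$; see \cite[Chapter VIII, \S\S6--7]{He}.

Let $\mathfrak z$ be the centre of $\fg$, and let $\fg_i$ be its simple ideals. Call $\fg_i$ \emph{Hermitian} if it is $\theta$-stable and $\fk_i=\fk\cap\fg_i$ has a nonzero centre. That centre is then spanned by an element $H_i$, fixed up to sign, such that ${\rm ad}\,H_i$ has eigenvalues $\pm2$ on the $(-1)$-eigenspace of $\theta$ in $\fg_i$. The centre of $\fk$ is the direct sum of $\mathfrak z\cap\fk$ and the lines $\C H_i$.

In a Hermitian $\fg_i$, Harish-Chandra's strongly orthogonal roots give mutually commuting $\mathfrak{sl}_2$-triples $(x_j,h_j,y_j)$, $1\le j\le l$, with $[H_i,x_j]=2x_j$ and $[H_i,y_j]=-2y_j$. The elements $Y_j=x_j+y_j$ span the Lie algebra of a maximal $\theta$-split torus of this factor. The factor is of \emph{tube type} if $H_i=h_1+\dots+h_l$. By \cite{KW}, these are the pairs belonging to the real forms $\mathfrak{su}(n,n)$, $\mathfrak{sp}_{2n}(\mathbb R)$, $\mathfrak{so}(2,n)$, $\mathfrak{so}^*(4n)$ and $\mathfrak e_{7(-25)}$.

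For a factor of tube type put
\[
e_i(V)=\Tr(H_i\mid V^+).
\]
Here $H_i$ is the neutral element of an $\mathfrak{sl}_2$-triple. So $e_i(V)\in\Z$ and $b_V(H_i)=2e_i(V)$.

Let $(\ ,\ )$ be the Killing form of a Hermitian factor. Both $b_V$ and $(\ \cdot\ ,H_i)$ vanish on the hyperplane $[\fk_i,\fk_i]$ of $\fk_i$. Hence
\begin{equation}\label{eq:proj}
b_V(X)=b_V(H_i)\,\frac{(X,H_i)}{(H_i,H_i)},\qquad X\in\fk_i .
\end{equation}

The way tube type enters the next lemma is familiar from the theory of one-dimensional $K$-types \cite{Sl}.

\begin{lemma}\label{lem:tube}
If $V^A=0$, then $b_V$ vanishes on $\mathfrak z\cap\fk$, and $b_V(H_i)=0$ for every Hermitian factor which is not of tube type.
\end{lemma}

\begin{proof}
Let $X\in\fk$ centralize a maximal $\theta$-split torus. Then $\rho X$ maps the weight space of each character of that torus to the weight space of the inverse character. The torus is conjugate to $A$, so the trivial character does not occur. Hence $b_V(X)=0$.

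This applies to $X\in\mathfrak z\cap\fk$. It also applies to $X=H_i-\sum_jh_j$, which commutes with all $x_j$ and $y_j$. This $X$ is orthogonal to each $h_j=[x_j,y_j]$, so $(X,H_i)=(X,X)$. If the factor is not of tube type, then ${\rm ad}\,X$ is nonzero and semisimple with integer eigenvalues, so $(X,X)>0$. Now use (\ref{eq:proj}).
\end{proof}

\section{Period relations for tensor product motives}

\subsection{}
In this section $E$ is any number field.

\begin{theorem}\label{thm:tensor}
Let $M$ and $M'$ be nonzero motives, pure or not, such that $M\otimes M'$ is critical. If $t(M')\neq0$ then $M$ is critical, and if $t(M)\ne0$ then $M'$ is critical. With a factor of exponent zero omitted, we have
\[
\frac{c^+(M\otimes M')}{c^-(M\otimes M')}=\left(\frac{c^+(M)}{c^-(M)}\right)^{t(M')}\left(\frac{c^+(M')}{c^-(M')}\right)^{t(M)} .
\]
This holds in $R^\times/\cO^\times$ for any integral structures on $M$ and $M'$, when $M\otimes M'$ is given their tensor product.
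\end{theorem}

Call a $\rho$-stable lattice $L$ \emph{split} if $L=L^+\oplus L^-$. This is automatic when $2\in\cO^\times$. The following lemma deals with the primes above $2$.

\begin{lemma}\label{lem:lattice}
Every $\rho$-stable $\cO$-lattice is a direct sum $L_1\oplus L_2$ of $\rho$-stable lattices, where $L_1$ is split and $L_2$ has an involution $J$ with $J\rho=-\rho J$.
\end{lemma}

\begin{proof}
Let $P^\pm$ be the projections of $L$ to the two eigenspaces, and put $Q=L/(L^+\oplus L^-)$. Then $P^\pm=L/L^\mp$ surjects onto $Q$, and $L=P^+\times_QP^-$. Fix a minimal free cover $P\to Q$. Since $\cO$ is local, $P^\pm\to Q$ is isomorphic to the direct sum of $P\to Q$ and a map $P_1^\pm\to0$. Take $L_1=P_1^+\oplus P_1^-$ and $L_2=P\times_QP$. On $L_2$ we have $\rho(v,v')=(v,-v')$, and we put $J(v,v')=(v',v)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tensor}}\label{sec:proof-tensor}

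Write $V,V'$ for the Betti realizations, $d,d'$ for the ranks, and $t,t'$ for the traces.

\medskip
\noindent\textbf{Step 1: an identity of rational functions.}
Put $m=\min(d^+,d^-)$. Choose a basis $w_1,\dots,w_d$ of $V$ such that $\rho w_j=w_{d+1-j}$ for $j\le m$, and $\rho$ is a scalar on the span of $w_{m+1},\dots,w_{d-m}$. Until Step 3 we suppose that $L$ is spanned by this basis. Choose a basis of $L_{dR}$ in which each step of the filtration is spanned by an initial segment, and identify it with $(w_j)$. Then $I$ becomes a matrix $x\in\GL_d(R)$. Do the same for $M'$, obtaining $y\in\GL_{d'}(R)$.

Take $G=\GL_d\times\GL_{d'}$, with $T$ diagonal and $B$ upper triangular. The involution $\theta$ either fixes a lower triangular elementary matrix or makes it upper triangular, so $\fg=\mathfrak b+\fk$. We are thus in the setting of \S\ref{sec:pairs}, with $A$ the largest $\theta$-split subtorus of $T$.

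Let $\widetilde F^\pm$ be the span of the first $d^\mp$ vectors $w_j$, and let $f^\pm$ be the period functions of $(V,\widetilde F^\pm)$. Define $f'^\pm$ in the same way for $V'$. Let $h^\pm$ be the period functions of $V\otimes V'$ with the steps $F^\pm(M\otimes M')$. We use $\cO$-bases throughout, chosen as follows. In each of the three spaces $\rho$ permutes the basis vectors $v$ up to sign. So each eigenlattice has a basis of vectors of the form $v\pm\rho v$ or $v$, with disjoint supports.

With these bases, all six functions take a value in $\{0,1,-1\}$ at the identity. For $f^\pm$ and $f'^\pm$ the value is visibly nonzero. For $h^\pm$ it is nonzero by Proposition~\ref{prop:key}(i), because $M\otimes M'$ is critical. Since
\[
\beta_{V\otimes V'}(k,k')=\beta_V(k)^{t'}\beta_{V'}(k')^{t},
\]
the same proposition and the density of $UAK$ give
\begin{equation}\label{eq:rational}
h^+/h^-=\pm\,(f^+/f^-)^{t'}\,(f'^+/f'^-)^{t}.
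\end{equation}

\medskip
\noindent\textbf{Step 2: criticality.}
The polynomials $f^+,f^-,f'^+,f'^-$ depend only on the restrictions of the matrices to $V^+,V^-,V'^+,V'^-$ respectively. So they are pairwise coprime. Suppose $t'\ne0$. Then (\ref{eq:rational}) shows that $f^+f^-$ divides $h^+h^-$.

Fix $\iota$. If $p\in\GL_d(\C)$ preserves the filtration of $M$, then $h^\pm(px_\iota,y_\iota)\neq0$, and so $f^\pm(px_\iota)\neq0$. That is,
\begin{equation}\label{eq:transversal}
x_\iota V^\pm\cap p^{-1}\widetilde F^\pm=0\quad\text{for all such }p .
\end{equation}
Suppose that $F^{a+1}\subsetneq\widetilde F^\pm\subsetneq F^a$ for some $a$. For dimension reasons $x_\iota V^\pm\cap F^a$ contains a nonzero vector. This vector lies in a subspace between $F^{a+1}$ and $F^a$ of the same dimension as $\widetilde F^\pm$. Every such subspace has the form $p^{-1}\widetilde F^\pm$, which contradicts (\ref{eq:transversal}).

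Thus $\widetilde F^\pm$ are steps of the filtration, $M$ is critical, and $c^\pm(M)=f^\pm(x)$. The same argument applies to $M'$ when $t\neq0$. Evaluating (\ref{eq:rational}) at $(x,y)$ proves the theorem for our special Betti lattices.

\medskip
\noindent\textbf{Step 3: change of lattices.}
For two $\rho$-stable lattices in the same space put
\[
\ell(L,L_0)=[L^+:L_0^+]-[L^-:L_0^-],
\]
where $[\ :\ ]$ denotes relative length. Replacing $L_0$ by $L$ divides $c^+/c^-$ by an element of $E$ of valuation $\ell(L,L_0)$. We may change one factor at a time, so it suffices to prove that
\begin{equation}\label{eq:index}
\ell(L\otimes L',L_0\otimes L')=t'\,\ell(L,L_0)
\end{equation}
for every $\rho$-stable lattice $L'\subset V'$.

If $L$ and $L_0$ are split, this follows from $(L\otimes L')^\pm=L^+\otimes L'^\pm\oplus L^-\otimes L'^\mp$. By additivity of $\ell$, it remains to treat $L_0=L^+\oplus L^-$, for which the right side is zero. By Lemma~\ref{lem:lattice} we may assume that $L$ has an involution $J$ anticommuting with $\rho$. Then $J$ preserves $L_0$, and $J\otimes1$ exchanges the two eigenlattices of $L\otimes L'$ as well as those of $L_0\otimes L'$. So the left side of (\ref{eq:index}) is also zero. \qed

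\section{Period relations for motives with a reductive group}

\subsection{}
Let $G$ be a reductive group over $E$. A \emph{$G$-motive} $M$ is an $E$-linear tensor functor $V\mapsto M^V$ from representations of $G$ to motives, whose Betti realization is the forgetful functor. Complex conjugation is then an element $\rho\in G(E)$. A motive of rank $d$ gives a $\GL_d$-motive. The Tannakian category generated by a pure polarizable motive gives a $G$-motive, with $G$ its motivic Galois group.

The de Rham realization of $M$ is a filtered fibre functor. After a finite extension of $E$ it is isomorphic to the forgetful functor, and its filtration is defined by a cocharacter $\mu$ \cite[IV.2.4]{Sa}. Enlarge $E$ so that this holds and so that $E$ is large. Conjugating, we may take $\mu$ to be a dominant cocharacter of $T$. The comparison isomorphism is now a point $g=(g_\iota)\in G(R)$.

Let $n_\iota\in\cN$ lie in the component of $g_\iota$. If $M^V$ is critical, put $F_\iota^\pm=n_\iota^{-1}F^\pm$. Intrinsically, $F_\iota^\pm$ is the unique $B$-stable subspace in the $G^\circ$-orbit of $I_\iota^{-1}F^\pm$. If $M^V$ is balanced, we drop the sign, fix an embedding $\iota_0$, and define
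\[
s_V=\Bigl((-1)^{\dim F_\iota/(F_\iota\cap F_{\iota_0})}\Bigr)_\iota\in R^\times .
\]

\begin{theorem}\label{thm:main}
Let $M$ be a $G$-motive, with $E$ enlarged as above. There exist $a\in A(R)$, $\kappa\in K(R)$, and an element $\tau_i\in R^\times$ for each factor of tube type, such that the following hold in $R^\times/E^\times$ for every representation $V$ of $G$.
\begin{enumerate}
\item[(i)] If $M^V$ is critical, there are roots of unity $\zeta_V^\pm\in R^\times$ with
\begin{align*}
c^\pm(M^V)&=\zeta_V^\pm\,\bigl(\det(a_\iota\mid V/F_\iota^\pm)\bigr)_\iota\,\det(\kappa\mid V^\pm),\\
r(M^V)&=(\zeta_V^+/\zeta_V^-)\,\beta_V(\kappa).
\end{align*}
\item[(ii)] If $M^V$ is balanced, then
\[
\frac{c^+(M^V)}{c^-(M^V)}=s_V\prod_i\tau_i^{\,e_i(V)} .
\]
\item[(iii)] If $G$ is connected, then $s_V=1$ and we may take $\zeta_V^\pm=1$. If moreover $V$ is absolutely irreducible, at most one $e_i(V)$ is nonzero.
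\end{enumerate}
\end{theorem}

The last assertion is the general reason why only one of the two motives contributes a period to (\ref{eq:BR}).

\subsection{Proof of Theorem~\ref{thm:main}}

If $M^V$ is critical, then $c^\pm(M^V)=f_V^\pm(g)$, so every $n_\iota$ is admissible. Choose bases as in Proposition~\ref{prop:key}(ii), and put $\zeta_V^\pm=(\iota(f_V^\pm(n_\iota)))_\iota$.

Fix $\iota$ and work over $\C$. For each $V$ with $M^V$ critical, consider the character
\[
\psi_V^\pm(a,k)=\det(a\mid V/F_\iota^\pm)\det(k\mid V^\pm)
\]
of $A\times K$, and the function $\varphi_V^\pm=f_V^\pm/f_V^\pm(n_\iota)$ on $n_\iota G^\circ$. By Proposition~\ref{prop:key}(i), $\varphi_V^\pm(un_\iota ak)=\psi_V^\pm(a,k)$.

The point $g_\iota$ need not lie in $Un_\iota AK$. However, by density every multiplicative relation among the $\psi_V^\pm$ holds among the $\varphi_V^\pm$, and therefore among the nonzero numbers $\varphi_V^\pm(g_\iota)$. So $\psi_V^\pm\mapsto\varphi_V^\pm(g_\iota)$ defines a homomorphism from a subgroup of the character group of $A\times K$ to $\C^\times$. Since $\C^\times$ is divisible, it extends to the whole character group. It is then evaluation at a point of the torus $A\times K/[K,K]$, which we lift to a point $(a_\iota,\kappa_\iota)$ of $A\times K$. This proves the first formula of (i). The second follows because the factor involving $a$ is the same for both signs.

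Modulo $[K,K]$, write $\kappa_\iota=\exp X_\iota$ with $X_\iota$ in the centre of $\fk$. Let $z_{i,\iota}$ be the coefficient of $H_i$ in $X_\iota$, and put $\tau_i=(\exp 2z_{i,\iota})_\iota$. Suppose that $M^V$ is balanced. By Proposition~\ref{prop:key}(iii), $V^A=0$ and $\zeta_V^+/\zeta_V^-=s_V$ modulo $E^\times$. By Lemma~\ref{lem:tube},
\[
\beta_V(\kappa_\iota)=\exp b_V(X_\iota)=\prod_{i\text{ of tube type}}\tau_{i,\iota}^{\,e_i(V)} .
\]
This proves (ii).

If $G$ is connected, all $n_\iota$ equal $1$. So $s_V=1$ and $\zeta_V^\pm\in E^\times$. If $V$ is also absolutely irreducible, write $V=\bigotimes_jV_j$, with $V_j$ an irreducible $\fg_j$-module. Up to a scalar $\rho$ acts as a product $\bigotimes_j\rho_j$, and for a factor of tube type we may take $\rho_i=\exp(\pi\sqrt{-1}\,H_i/2)$. Then $e_i(V)$ is a multiple of
\[
\Tr(\rho_iH_i\mid V_i)\prod_{j\ne i}\Tr(\rho_j\mid V_j).
\]
The eigenvalues of $H_i$ on $V_i$ are integers of one parity, symmetric about $0$. If they are even, then $\Tr(\rho_iH_i\mid V_i)=0$. If they are odd, then $\Tr(\rho_i\mid V_i)=0$. So $e_i(V)\ne0$ forces all the other exponents to vanish. \qed

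\subsection{Algebraic ratios and motives over number fields}

\begin{corollary}
Suppose that $M^V$ is balanced and that $\det V^+=\det V^-$ on $K$. The second condition is automatic if there is no factor of tube type. Then $r(M^V)=s_V$. In particular, the square of $c^+(M^V)/c^-(M^V)$ lies in the original field of coefficients.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:tube}, $\beta_V$ is trivial if and only if all $e_i(V)$ vanish. Apply Theorem~\ref{thm:main}(ii), and note that $s_V^2=1$.
\end{proof}

Disconnected groups account for motives over a number field $\mathbb F$ of degree $m$. The restriction of scalars of a motive of rank $d$ over $\mathbb F$ is a $\GL_d^m\rtimes S_m$-motive, and the Asai motive is one of its transfers. The two factors at a complex place are exchanged by $\theta$. The factor at a real place is of tube type exactly when complex conjugation has trace zero there. So if $\mathbb F$ is totally imaginary, or if $d$ is odd, then $r(M^V)=s_V$ for \emph{every} balanced transfer. For signs of this kind in the case of tensor products, see \cite{DR} and \cite{Ra}.

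\section{Period relations for regular motives}

\subsection{}\label{sec:principal}
In this section $G$ is connected. Given a maximal torus and a system of positive roots, let $\delta$ and $\delta^\vee$ be the half-sums of the positive roots and coroots. Call $\rho$ \emph{principal} if, for some such choice, its image in the adjoint group is $\delta^\vee(-1)$. Call a $G$-motive \emph{regular} if $M^{\fg}$ is pure of weight $0$ and its middle Hodge number is the rank of $G$.

\begin{lemma}\label{lem:principal}
If $M$ is regular, then $\rho$ is principal. If $\rho$ is principal, then the centralizer of $A$ is a torus.
\end{lemma}

\begin{proof}
We work in the adjoint group over $\C$. Let $n$ and $zn$ be involutions representing the longest element $w_0$ of the Weyl group. Then $\alpha(z)=(-w_0\alpha)(z)$ for all simple roots $\alpha$. These equations define a subtorus which is inverted by $n$. So $z=u^2$ with $u$ in this subtorus, and $zn=unu^{-1}$. Thus such involutions form a single conjugacy class. Inside the principal ${\rm PGL}_2$ one sees that this class contains $\delta^\vee(-1)$.

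If $M$ is regular, then $F^0\fg$ is a Borel subalgebra which $\rho$ carries to an opposite one. So $\rho$ represents $w_0$ and is principal. If $\rho$ is principal, it represents $w_0$ for some maximal torus, so it inverts a regular cocharacter. A maximal $\theta$-split torus containing this cocharacter has a torus as centralizer.
\end{proof}

Suppose that $\rho$ is principal, and fix a torus and positive roots as in the definition. (This torus contains $\rho$; it is in general different from $T$.) For a dominant weight $\lambda$ put
\[
\Phi_\lambda=\{\alpha>0:\langle\lambda+\delta,\alpha^\vee\rangle\text{ is even}\},\qquad
\nu(\lambda)=|\Phi_\lambda|-|\Phi_0|,
\]
\[
D(\lambda)=\prod_{\alpha\in\Phi_\lambda}\frac{\langle\lambda+\delta,\alpha^\vee\rangle}{2}\Big/\prod_{\alpha\in\Phi_0}\frac{\langle\delta,\alpha^\vee\rangle}{2}.
\]
Write $\nu(\lambda)=\sum_i\nu_i$ and $\delta^\vee=\sum_i\delta_i^\vee$ according to the simple factors. Choose the sign of $H_i$ so that $(\delta_i^\vee,H_i)\ge0$.

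\begin{theorem}\label{thm:regular}
Let $M$ be a $G$-motive and $V$ a representation of $G$. Assume that:
\begin{enumerate}
\item $G$ is connected and $\rho$ is principal, as is the case if $M$ is regular;
\item $V$ is absolutely irreducible, with highest weight $\lambda$;
\item $M^V$ is balanced.
\end{enumerate}
Then every factor of tube type is of type $A_{2n-1}$ or $C_n$, and $\nu(\lambda)\geq1$. If $\nu(\lambda)\ge2$, then $c^+(M^V)=c^-(M^V)$. If $\nu(\lambda)=1$, the unique factor with $\nu_i=1$ is of tube type, and
\[
\frac{c^+(M^V)}{c^-(M^V)}=\tau_i^{\,e_i(V)},\qquad e_i(V)=\lambda(\rho)\,D(\lambda).
\]
\end{theorem}

\begin{proof}
Let $\fg_i$ be Hermitian. A root of $\fg_i$ takes the value $0$ on $H_i$ if its height is even, and $\pm2$ if its height is odd. So adjacent simple roots take opposite values. The Dynkin diagram can then contain none of $D_4$, $B_3$, $G_2$. Indeed, the value would be $\pm4$ on the sum of the four simple roots of $D_4$, on $\alpha_1+\alpha_2+2\alpha_3$ in $B_3$, and on $3\alpha_1+\alpha_2$ in $G_2$.

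Hence $\fg_i$ is of type $A$ or $C$, and in its standard representation $\pm H_i$ is the traceless part of ${\rm diag}(1,-1,1,\dots)$. In odd dimension the eigenvalues are not integers, so the factor is not of tube type. In dimension $2n$ we have $2\delta_i^\vee={\rm diag}(2n-1,2n-3,\dots,1-2n)$. So $\Tr(2\delta_i^\vee H_i)=2n=\Tr(H_i^2)$, and (\ref{eq:proj}) gives
\begin{equation}\label{eq:derivative}
e_i(V)=b_V(\delta_i^\vee)\quad\text{for every factor of tube type}.
\end{equation}

The principal specialization of Weyl's character formula \cite[Proposition 10.10]{Kac}, applied to each simple factor, reads
\[
\sum_\chi\dim V_\chi\prod_iq_i^{\langle\lambda-\chi,\delta_i^\vee\rangle}
=\prod_i\ \prod_{\alpha>0\text{ in }\fg_i}\frac{1-q_i^{\langle\lambda+\delta,\alpha^\vee\rangle}}{1-q_i^{\langle\delta,\alpha^\vee\rangle}} .
\]
The element $\rho$ acts on $V_\chi$ by $\lambda(\rho)(-1)^{\langle\lambda-\chi,\delta^\vee\rangle}$. Put $q_i=-\exp(-z_i)$. The leading term of $(1-q_i^m)/2$ is $mz_i/2$ for even $m$, and $1$ for odd $m$. Therefore
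\[
\Tr\Bigl(\rho\exp\sum_iz_i\delta_i^\vee\ \Big|\ V\Bigr)=\lambda(\rho)D(\lambda)\prod_iz_i^{\nu_i}\cdot\bigl(1+O(z)\bigr).
\]
The left side is holomorphic, so all $\nu_i\ge0$. Its value at $0$ is $t(M^V)=0$, so $\nu(\lambda)\ge1$. Its partial derivatives at $0$ are the numbers $b_V(\delta_i^\vee)$.

If $\nu(\lambda)\ge2$, these derivatives all vanish. If $\nu(\lambda)=\nu_i=1$, only the $i$-th is nonzero, and it equals $\lambda(\rho)D(\lambda)$. In that case $b_V$ is nonzero on $\fk_i$, so $\fg_i$ is of tube type by Lemma~\ref{lem:tube}. Now apply (\ref{eq:derivative}) and Theorem~\ref{thm:main}.
\end{proof}

For example, $c^+=c^-$ for every balanced transfer of a regular motive with group ${\rm GSpin}_{2g+1}$, $g\ge3$, or with a connected group of type $E_7$. For ${\rm GSp}_4$, the standard representation has $\nu=1$, while the representation of dimension $16$ has $\nu=3$ and hence equal periods.

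\subsection{Schur functors}

For a set $X$ of $m$ integers of the same parity put
\[
\Delta(X)=\prod_{x>x'\text{ in }X}\frac{x-x'}{2}\Big/\prod_{0\le j<m}j! .
\]
By Weyl's dimension formula for $\GL_m$, this is a positive integer.

\begin{corollary}\label{cor:schur}
Let $M$ be a balanced motive of rank $2n$, with arbitrary Hodge numbers. Let $\lambda$ be a partition with at most $2n$ parts such that $S_\lambda M$ is balanced. Let $X$ and $Y$ be the sets of even and of odd numbers among the $\lambda_j+2n-j$, $1\le j\le 2n$. Then $r(S_\lambda M)=r(M)^e$, where
\[
e=\begin{cases}(-1)^{\lambda_2+\lambda_4+\dots+\lambda_{2n}}\,\Delta(X)\,\Delta(Y)&\text{if }|X|=n\pm1,\\ 0&\text{otherwise.}\end{cases}
\]
This holds in $R^\times/\cO^\times$ for any integral structure on $M$, when $S_\lambda M$ is given the corresponding Schur modules.
\end{corollary}

\begin{proof}
Take $G=\GL_{2n}$ and $V=S_\lambda H_B$. The element $\rho$ is conjugate to ${\rm diag}(1,-1,\dots,1,-1)$, so it is principal. We have
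\[
\nu(\lambda)=\binom{|X|}2+\binom{|Y|}2-2\binom n2=(|X|-n)^2 .
\]
When this is $1$, we find $D(\lambda)=n\Delta(X)\Delta(Y)$. The exponent of the standard representation is $n$. By Theorem~\ref{thm:regular} and Lemma~\ref{lem:tube}, it follows that $\beta_V=\beta_{H_B}^{\,e}$. By Proposition~\ref{prop:key}(i), it remains to choose a basis $(w_j)$ of $H_B$ as in \S\ref{sec:proof-tensor} for which $(f^+/f^-)(1)$ is a unit in both representations.

First, $|\lambda|$ is odd. Otherwise $V$ has a weight whose entries take at most two values, each an even number of times. A permutation of this weight is fixed by $\theta$, contradicting $V^A=0$.

Since $t(M)=0$, Lemma~\ref{lem:lattice} gives an involution $J$ of all of $L$ which anticommutes with $\rho$. For a basis $(v_j)$ of $L^+$, put $w_j=v_j+Jv_j$ and $w_{2n+1-j}=v_j-Jv_j$. Then $J$ is diagonal. In both representations it therefore preserves $F$ and has determinant $\pm1$ on the quotient by $F$. In both it exchanges the two eigenlattices, because $|\lambda|$ is odd. So $(f^+/f^-)(1)\in\cO^\times$.
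\end{proof}

For $n=1$ and $\lambda=(2k+1)$ we recover (\ref{eq:sym}). In rank six, whenever the motives are balanced, $r(\Lambda^3M)=r(M)^{-2}$ and $r(S_{(5,4,3,2,1)}M)=1$.

\section{Comments on the completeness of the period relations}

\subsection{A converse}
By Proposition~\ref{prop:key}(iii), a transfer $M^V$ can be balanced only if $V^A=0$.

\begin{theorem}\label{thm:converse}
Fix $G$ and $\rho$, finitely many representations $V_j$, and integers $m_j$. Assume that:
\begin{enumerate}
\item $G$ and its centre are connected;
\item each $V_j$ is absolutely irreducible and $V_j^A=0$.
\end{enumerate}
Consider the $G$-motives $M$ with complex conjugation $\rho$, with coefficients in a finite extension of $E$, for which all $M^{V_j}$ are balanced. Put $\Pi(M)=\prod_jr(M^{V_j})^{m_j}$.
\begin{enumerate}
\item[(i)] If $\sum_jm_je_i(V_j)=0$ for every factor of tube type, then $\Pi(M)=1$ for all such $M$.
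\item[(ii)] Otherwise there is such an $M$ for which every component of $\Pi(M)$ is transcendental. It can be found in the Tannakian category generated by two elliptic curves over $\Q$, with all $M^{V_j}$ pure. If $\rho$ is principal, it can also be taken regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:main}. For (ii), fix $i$ with $\sum_jm_je_i(V_j)\neq0$. We enlarge $E$ as needed.

Let $C$ be an elliptic curve over $\Q$ without complex multiplication, and let $C'$ be the curve $y^2=x^3-x$. Let $N'\subset\GL(H^1_B(C'))$ be the normalizer of the torus $\Q(\sqrt{-1})^\times$. The motivic Galois group of $H^1(C)\oplus H^1(C')$ is contained in
\[
\cG=\{(x,y)\in\GL(H_B^1(C))\times N':\det x=\det y\},
\]
so we have a $\cG$-motive. If $c$ denotes complex conjugation, then $\cG=\cG^\circ\rtimes\langle c\rangle$, and over $E$
\[
\cG^\circ=(\SL_2\times\Gm\times\Gm)/\langle(-1,-1,-1)\rangle .
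\]
The second factor is the torus of norm one, and the third gives the weight. The element $c$ acts on the three factors by conjugation by ${\rm diag}(1,-1)$, by inversion, and trivially.

We construct a homomorphism $\cG\to G$. Take the triples of \S\ref{sec:tube} in $\fg_i$, and let $\phi:\SL_2\to G$ be given by the first triple. We may assume that $Y_1,\dots,Y_l\in\mathfrak a$. Each $Y_k$ is conjugate to $h_k$ in its own $\SL_2$, so it is a cocharacter of $A$. Let $A'\subset A$ be the subtorus of codimension one whose Lie algebra is spanned by $Y_2,\dots,Y_l$ and by the part of $\mathfrak a$ in the ideal complementary to $\fg_i$. It commutes with $\phi(\SL_2)$. For a cocharacter $\xi'$ of $A'$ put
\[
\xi=Y_2+\dots+Y_l+2\xi'.
\]
If $\alpha$ is a nontrivial character of $A$, then $\langle\alpha,Y_1+\xi\rangle$ is either a nonconstant affine function of $\xi'$ or the nonzero constant $\langle\alpha,Y_1\rangle$. Choose $\xi'$ so that it is nonzero for all nontrivial weights of $A$ on $\fg$ and on the $V_j$.

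Since $\fg_i$ is of tube type, $\phi(-1)\xi(-1)=\exp(\pi\sqrt{-1}\,H_i)$. This element is central and its square is $1$. The centre is a torus, so the element equals $w(-1)$ for a central cocharacter $w$. Thus $(\phi,\xi,w)$ defines a homomorphism $\cG^\circ\to G$. It intertwines the action of $c$ with $\theta$, so it extends to $\cG$ by $c\mapsto\rho$. Restriction of representations now gives a $G$-motive $M$.

Because $w$ is central, $M^{\fg}$ and the $M^{V_j}$ are pure. Consider the cocharacter of $\cG$ which acts on the Hodge type $(p,q)$ by $z^{p-q}$. It lifts to $\SL_2\times\Gm$, with first component conjugate to ${\rm diag}(z,z^{-1})$ and second component $z^{\pm1}$. Its image in $G$ is therefore conjugate to $\pm(Y_1+\xi)$. By our choice of $\xi'$, no $M^{V_j}$ has a middle Hodge type, and the middle Hodge number of $M^\fg$ is $\dim\fg^A$. By Lemma~\ref{lem:principal}, $M$ is regular if $\rho$ is principal.

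Finally, apply Theorem~\ref{thm:main}(ii) to the $\cG$-motive. Its only simple factor is $\mathfrak{sl}_2$, which is of tube type. The exponent of $H^1(C)$ is $1$. By (\ref{eq:proj}), the exponent of $V_j$ is
\[
\tfrac12b_{V_j}(h_1)=e_i(V_j)\,(h_1,H_i)/(H_i,H_i),
\]
and $(h_1,H_i)=(h_1,h_1)\ne0$. So $\Pi(M)$ is a vector of signs times $r(H^1(C))^e$, with $e$ a nonzero integer. The number $r(H^1(C))$ is the quotient of two independent periods of an invariant differential on $C$. As $C$ has no complex multiplication, it is transcendental by Schneider's theorem \cite{Sc}.
\end{proof}

In particular, for these groups the condition $\nu(\lambda)\ge2$ of Theorem~\ref{thm:regular} is necessary and sufficient for $c^+(M^V)=c^-(M^V)$ to hold for all regular $M$ with $M^V$ balanced.

\subsection{Limits of the results}

We do not prove the converse for an individual motive. Suppose that $G$ is the motivic Galois group of $M$, that $M^V$ is balanced, and that some $e_i(V)\ne0$. Then $f_V^+/f_V^-$ is nonconstant on the component of $g_\iota$. Grothendieck's period conjecture predicts that $g_\iota$ is generic over $\overline\Q$ in its component, and hence that $r(M^V)$ is transcendental. To our knowledge this is open even for the motive of Ramanujan's cusp form of weight $12$.

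Reductivity cannot be dropped from Theorem~\ref{thm:main}. For a rational number $q>1$, the mixed motive $H^1(\Gm,\{1,q\})$ is balanced, with ratio $2\pi\sqrt{-1}/\log q$. The motives for $q=2$ and $q=3$ come from two representations of the connected group $\mathbb G_a^2\rtimes\Gm$ which have the same restriction to $K=\Gm$. Their ratios differ by $\log3/\log2$, which is transcendental by the Gelfond--Schneider theorem.

\end{document}
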